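\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\sgn}{sgn}

\title{Local limit theorems for dashed patterns\\ in Ewens random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the probability that a Ewens random permutation contains exactly
a given number of occurrences of a dashed pattern. For every pattern of size
at least $2$, we prove a local limit theorem. Apart from inversions and
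non-inversions, it comes with an Edgeworth expansion of any order. For
inversions there is an explicit parity correction. To our knowledge, the local
limit theorem is new even for classical patterns in uniform permutations. The
proof rests on a bound for the characteristic function which holds at all
frequencies and is not affected by a weight depending on the cycle type.
\end{abstract}

\section{Introduction}

\subsection{Background}
Write $[N]=\{1,\dots,N\}$, and let $\#(\sigma)$ be the number of cycles of
$\sigma\in S_N$. The Ewens measure with parameter $\theta>0$ is
\begin{equation}\label{EqEwens}
\PP_\theta(\{\sigma\})=\frac{\theta^{\#(\sigma)}}{\theta(\theta+1)\cdots(\theta+N-1)}.
\end{equation}
The corresponding expectation is denoted $\E_\theta$. The measure $\PP_1$ is
uniform.

Fix $p\ge2$, $\tau\in S_p$ and $X\subseteq[p-1]$. Call a list
$\ii=(i_1<\dots<i_p)$ in $[N]$ \emph{admissible} if $i_{a+1}=i_a+1$ for all
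$a\in X$. It is an \emph{occurrence} of the dashed (or vincular) pattern
$(\tau,X)$ in $\sigma$ if, in addition, $\sigma(i_1),\dots,\sigma(i_p)$ are
ordered as $\tau(1),\dots,\tau(p)$; see \cite{BS}. Let $O_N(\sigma)$ be the
number of occurrences. Joining $a$ to $a+1$ for each $a\in X$ divides $[p]$,
and hence each admissible list, into $d=p-|X|$ \emph{blocks}. The pattern is
\emph{classical} if $X=\emptyset$.

V.~F\'eray \cite[Theorem 1.8]{Fer} proved that, under $\PP_\theta$, the variable
$(O_N-\E_\theta O_N)/N^{d-1/2}$ has a Gaussian limit. He conjectured that this
limit is non-degenerate, and L.~Hofer \cite{Hof} proved it in the uniform case
(the limit does not depend on $\theta$). Local limit laws are listed in
\cite[Section 1.6]{Fer} as a direction for further research. We establish them
here for all dashed patterns and all $\theta$.

\subsection{Motivating examples}
\emph{The classical pattern $132$.}
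Its standard deviation has order $N^{5/2}$. A central limit theorem with error
$\OO(N^{-1/2})$ describes the probability of intervals containing many more than
$N^2$ integers. It does not exclude that most integers near the mean have
probability zero. We shall see that each of them has probability of order
$N^{-5/2}$, as predicted by the Gaussian density.

\medskip
\emph{Inversions.}
For the pattern $(21,\emptyset)$, one has
$(-1)^{O_N(\sigma)}=\sgn(\sigma)=(-1)^{N-\#(\sigma)}$. A weight depending on the
cycles can therefore favour one parity, an effect that a central limit theorem
cannot see. We call $(21,\emptyset)$ and $(12,\emptyset)$ the \emph{exceptional}
patterns. Our main lemma shows that no other obstruction of this kind exists.

\subsection{The main lemma}
Set $t_0=\pi/2$ for the exceptional patterns and $t_0=\pi$ for all others. Set
also $\alpha=1/(36pd)$.

\begin{theorem}[main lemma]\label{ThMain}
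There are constants $C,c>0$, depending only on the pattern, with the following
property. For every $N$, every function $h:S_N\to\mathbb{C}$ which is constant
on conjugacy classes and satisfies $|h|\le1$, and every $t\in[-t_0,t_0]$,
\[
\big|\E_1\big(h\,e^{\im tO_N}\big)\big|\le
C\exp\Big(-c\big(|t|N^{d-1/2}\big)^{\alpha}\Big).
\]
\end{theorem}

Taking $h=\sgn$ shows that the bound fails at $t=\pi$ for the exceptional
patterns.

\subsection{Applications}
Let $\mu_N$ and $\varsigma_N^2$ be the mean and variance of $O_N$ under
$\PP_\theta$, and let $\lambda_\ell$ be the $\ell$-th cumulant of
$Z_N=(O_N-\mu_N)/\varsigma_N$. One has $\varsigma_N^2\sim VN^{2d-1}$ with $V>0$
independent of $\theta$, and $\lambda_\ell=\OO(N^{1-\ell/2})$; see
Section~\ref{SectCum}. For an integer $n$, put $x_n=(n-\mu_N)/\varsigma_N$.

Let $\varphi$ be the standard Gaussian density, and define the Hermite
polynomials by $H_a\varphi=(-1)^a\varphi^{(a)}$. For $J\ge1$, the Edgeworth
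approximation of order $J$ is
\[
\Psi_J(x)=\varphi(x)\sum H_{3a_3+4a_4+\cdots}(x)
\prod_{\ell\ge3}\frac1{a_\ell!}\Big(\frac{\lambda_\ell}{\ell!}\Big)^{a_\ell},
\]
where the sum is over nonnegative integers $a_3,a_4,\dots$ with
$\sum(\ell-2)a_\ell<J$. Thus $\Psi_1=\varphi$ and
$\Psi_2=(1+\lambda_3H_3/6)\varphi$.

\begin{theorem}\label{ThLocal}
Fix a non-exceptional dashed pattern, $\theta>0$ and $J\ge1$. Then
\[
\sup_{n\in\mathbb{Z}}\big|\varsigma_N\,\PP_\theta(O_N=n)-\Psi_J(x_n)\big|
=\OO(N^{-J/2}).
\]
In particular, $\varsigma_N\PP_\theta(O_N=n)=\varphi(x_n)+\OO(N^{-1/2})$
uniformly in $n$.
\end{theorem}

Convergence in distribution is thereby upgraded to approximation in total
variation.

\begin{corollary}\label{CorTV}
For a non-exceptional pattern and any $\theta>0$,
\[
\sum_{n\in\mathbb{Z}}\big|\PP_\theta(O_N=n)-\varphi(x_n)/\varsigma_N\big|
=\OO(N^{-1/2}).
\]
\end{corollary}

The two exceptional counts add up to $\binom N2$, so it is enough to treat one
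of them.

\begin{theorem}\label{ThInv}
Let $O_N$ be the number of inversions and let $\theta>0$. Uniformly in $n$,
\[
\varsigma_N\,\PP_\theta(O_N=n)=\big(1+(-1)^n\chi_N\big)\varphi(x_n)+\OO(N^{-1/2}),
\qquad \chi_N=\prod_{j=0}^{N-1}\frac{\theta-j}{\theta+j}.
\]
\end{theorem}

If $\theta$ is an integer, then $\chi_N=0$ for $N>\theta$. Otherwise,
$\chi_N\sim(-1)^NN^{-2\theta}\,\Gamma(\theta)/\Gamma(-\theta)$. The local limit
theorem thus holds for inversions too, but for $\theta<1/4$ its error has exact
order $N^{-2\theta}$.

One can also prescribe the cycle type. The next result covers, for instance,
uniform cyclic permutations.

\begin{theorem}\label{ThClass}
Fix a non-exceptional pattern and $0<\varepsilon<1/2$, and define $\varsigma_N$
and $x_n$ with $\theta=1$. Let $\sigma$ be uniform in a conjugacy class of $S_N$
with $K\le N^{\alpha\varepsilon/6}$ cycles. Uniformly in $n$ and in the class,
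\[
\varsigma_N\,\PP(O_N(\sigma)=n)=\varphi(x_n)+\OO(N^{-1/2+\varepsilon}).
\]
For inversions, the same holds with $\varphi(x_n)$ multiplied by
$1+(-1)^{n+N-K}$.
\end{theorem}

\subsection{Comparison with other methods}
The closest results we know are the following.
\begin{itemize}
\item For uniform permutations, S.~Janson, B.~Nakamura and D.~Zeilberger
\cite{JNZ} proved joint asymptotic normality for classical patterns. Hofer
\cite{Hof} obtained the bound $\OO(N^{-1/2})$ in Kolmogorov distance for all
dashed patterns. See also \cite{Jan}, and \cite{FMN} for mod-Gaussian estimates.
\item Central limit theorems for conjugation-invariant permutations are due to
M.~S.~Kammoun \cite{Kam}, Z.~Hamaker and B.~Rhoades \cite{HR}, F\'eray and
Kammoun \cite{FK}, and V.~Dubach \cite{Dub}. The last paper gives a speed of
convergence for classical patterns. These works allow more cycle types than
Theorem~\ref{ThClass}, but they do not give asymptotics for point probabilities.
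\item H.~Schein \cite{Sch} recently estimated small-ball probabilities for
vectors of $U$-statistics. For one classical pattern in a uniform permutation,
this gives, up to constant factors, the probability of a central interval of
length $CN^{p-1}$ with $C$ large. Theorem~\ref{ThLocal} concerns one pattern at a
time, but it reaches single integers and gives an asymptotic expansion.
\item Local limit theorems for descents and inversions of uniform permutations
follow from explicit generating functions \cite{Ben,Mar}. More generally, when
$d=\theta=1$, the count is a sum of finitely dependent variables, and we make no
claim of novelty in that case.
\end{itemize}

Our proof borrows several ideas. Exchanging nested intervals and applying the
Cauchy--Schwarz inequality repeatedly, so as to isolate an iterated commutator,
is a device of P.~Diaconis and R.~Hough \cite{DH,Hou} for random walks on
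nilpotent groups. Adapting a decoupling argument to the frequency comes from the
work of R.~Berkowitz \cite{Ber} and of A.~Sah and M.~Sawhney \cite{SS} on subgraph
counts, which followed \cite{GK}. Here the exchanges act on values, so that they
respect the adjacency constraints, and they are combined with conjugations,
which remove the weight $h$.

For small frequencies we use the cumulant bound of \cite{Fer}. We show that its
constant can be made explicit, and then argue in the spirit of \cite{SSt}. The
comparison of permutations with few cycles by a coupling is an idea of
\cite{Kam}.

\subsection{Future work}
We have not tried to optimize $\alpha$. It would be interesting to know which
conjugacy classes satisfy a local limit theorem. A joint local law for several
patterns is another natural goal. It would have to account for the algebraic
relations between pattern counts.

\subsection{Preliminaries: three inequalities}
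The letters $c,C$ denote positive constants which may change from line to line.
They depend only on the pattern and on fixed parameters such as $\theta$ and
$J$, and so do the constants in $\OO(\cdot)$. For a $0$--$1$ vector $\omega$, we
write $|\omega|$ for its number of ones.

Let $F$ be a real function of independent variables $x_1,\dots,x_r$, and let
$x^0,x^1$ be independent copies of $x=(x_1,\dots,x_r)$. Applying Cauchy--Schwarz
once for each variable gives the \emph{box inequality}
\begin{equation}\label{EqBox}
\big|\E e^{\im F(x)}\big|^{2^r}\le\E\exp\Big(\im\sum_{\omega\in\{0,1\}^r}
(-1)^{|\omega|}F(x_1^{\omega_1},\dots,x_r^{\omega_r})\Big).
\end{equation}
We also use two concentration inequalities \cite{BLM}. If changing one variable
changes $F$ by at most $B$, then $\PP(|F-\E F|>u)\le2\exp(-2u^2/(rB^2))$
(McDiarmid). If $F$ is a sum of independent centered variables bounded by $B$,
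with total variance $v$, then $\PP(|F|>u)\le2\exp(-u^2/(2v+2Bu/3))$ (Bernstein).

\subsection{Outline of the paper}
We prove the main lemma in Section~\ref{SectProof} and bound cumulants of growing
order in Section~\ref{SectCum}. Section~\ref{SectConv} combines the two by
Fourier inversion.

\section{Proof of the main lemma}\label{SectProof}
We first show that an alternating sum of pattern counts is a multi-additive
function $\Lambda$ of $p$ sets of positions. This reduces the problem to a
question on words with independent letters. We then check that certain
increments of $\Lambda$ have a nonzero leading term. Finally, we choose the letter
probabilities so that the size of these increments is adapted to $t$.

\subsection{Rearranging the values}
For $y=(y_2,\dots,y_p)\in\{0,1\}^{p-1}$, build a word $\psi_y\in S_p$ as follows.
Start from the word $1$ and, for $r=2,\dots,p$, add $r$ on the right if $y_r=0$
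and on the left if $y_r=1$. These words are distinct. Define
$f:S_p\to\{0,\pm1\}$ by
\[
f(\psi_y\circ\tau)=(-1)^{|y|},\qquad f=0\text{ on all other words.}
\]
For example, if $\tau=123$, then $f(123)=f(321)=1$ and $f(213)=f(312)=-1$.

In $\psi_y$, exactly $|y|$ letters precede $1$, the letters $1$ and $2$ are
adjacent, and changing $y_2$ exchanges them. This gives three properties.
\begin{itemize}
\item[(F1)] If $f(\rho)\ne0$ and $\rho(a)=1$, then $f(\rho)=(-1)^{\tau(a)-1}$.
Such a $\rho$ exists for each $a\in[p]$.
\item[(F2)] Exchanging the letters $1$ and $2$ in $\rho$ changes $f(\rho)$ into
$-f(\rho)$.
\item[(F3)] If $f(\rho)\neq0$, $\rho(a)=1$ and $\rho(a')=2$, then
$|\tau(a)-\tau(a')|=1$.
\end{itemize}
For subsets $E_1,\dots,E_p$ of $[N]$, set
\[
\Lambda(E_1,\dots,E_p)=\sum_{\rho\in S_p}f(\rho)\,
\big|\{\ii\text{ admissible}: i_a\in E_{\rho(a)}\text{ for all }a\}\big|.
\]
In each argument, $\Lambda$ is additive over disjoint unions.

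Let $m\ge1$ and $\mathcal{A}=\{0\}\cup([m]\times[p])$. The letter $0$ is called
\emph{blank}, and $r$ is the \emph{color} of the letter $(j,r)$. For a word
$w:[N]\to\mathcal{A}$, put
\[
E_{j,r}(w)=w^{-1}(j,r),\qquad
\Lambda_j(w)=\Lambda\big(E_{j,1}(w),\dots,E_{j,p}(w)\big).
\]

Consider disjoint intervals $W_1,\dots,W_m$ of $[N]$, where each $W_j$ is cut
into consecutive, possibly empty, intervals $A_{j,1},\dots,A_{j,p}$. To
$\sigma\in S_N$ we attach the word $w_\sigma$ whose $i$-th letter is $(j,r)$ if
$\sigma(i)\in A_{j,r}$, and is blank if $\sigma(i)$ lies in no $W_j$.

Let $x=(x_{j,r})_{j\in[m],\,2\le r\le p}$ be a $0$--$1$ matrix with rows $x_j$.
Define $\gamma_x\in S_N$ as follows. It is the identity outside the $W_j$. It
preserves each $W_j$, is increasing on each $A_{j,r}$, and stacks the images of
$A_{j,1},\dots,A_{j,p}$ from bottom to top in the order $\psi_{x_j}$. Given two
such matrices $x^0,x^1$ and $\omega=(\omega_2,\dots,\omega_p)\in\{0,1\}^{p-1}$,
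let $x^\omega$ be the matrix whose column $r$ is that of $x^{\omega_r}$.

\begin{lemma}\label{LemComm}
With $\epsilon_j=\prod_{r=2}^p(x^1_{j,r}-x^0_{j,r})$, one has
\[
\sum_\omega(-1)^{|\omega|}O_N(\gamma_{x^\omega}\sigma)
=\sum_{j=1}^m\epsilon_j\Lambda_j(w_\sigma).
\]
\end{lemma}

\begin{proof}
We compare the contributions of an admissible list $\ii$ to the two sides.
Column $r$ of $x$ affects the relative order of the images of two values only
if, for some $j$, one of them lies in $A_{j,r}$ and the other in $A_{j,r'}$ with
$r'<r$. So $\ii$ contributes zero on the left unless
$\sigma(i_1),\dots,\sigma(i_p)$ include such a pair for every $r\ge2$. In that
case all $p$ colors appear, each exactly once, and induction on $r$ shows that
all the values lie in the same $W_j$. Thus $w_\sigma(i_a)=(j,\rho(a))$ for some
$j$ and some $\rho\in S_p$. Only lists of this form contribute on the right.

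Such a list is an occurrence in $\gamma_x\sigma$ if and only if
$\rho=\psi_{x_j}\circ\tau$. If $f(\rho)=0$, this never happens. If
$\rho=\psi_y\circ\tau$, the contribution on the left is
\[
\prod_{r=2}^p\big(\mathbf{1}[x^0_{j,r}=y_r]-\mathbf{1}[x^1_{j,r}=y_r]\big)
=(-1)^{|y|}\epsilon_j=f(\rho)\epsilon_j.\qedhere
\]
\end{proof}

\subsection{From permutations to words}
From now on $x^0$ and $x^1$ are independent and uniform. The $\epsilon_j$ are then
independent, take values in $\{0,\pm1\}$, and are nonzero with probability
$2^{1-p}$. Write
\[
F_\epsilon(w)=\exp\Big(\im t\sum_{j=1}^m\epsilon_j\Lambda_j(w)\Big).
\]

\begin{lemma}\label{LemWords}
Let $0<\eta<1$, and let $G$ be a subgroup of $S_N$ fixing every integer larger
than $(1-\eta)N$. Let $w$ be a word with i.i.d.\ letters, independent of
$\epsilon$, in which a letter is non-blank with probability at most $\eta/2$.
Then, for $h$ as in Theorem~\ref{ThMain},
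\[
\big|\E_1(he^{\im tO_N})\big|^{2^p}\le
2\,\E_{w,\epsilon}\big|\E_{g\in G}F_\epsilon(w\circ g)\big|^2,
\]
where $\E_{g\in G}$ denotes the average over $G$.
\end{lemma}

\begin{proof}
With probability at least $1/2$, the word $w$ has at most $\eta N$ non-blank
letters. It therefore suffices to prove the inequality without the factor $2$
when $w$ is uniform among words with prescribed letter counts, at most $\eta N$
letters being non-blank. Take intervals $A_{j,r}$ with these counts as sizes,
placed at the top of $[N]$. If $\sigma$ is uniform, then $w_\sigma$ has the law
of $w$.

Put $\sigma^g=g^{-1}\sigma g$. Every $g\in G$ fixes the $W_j$ pointwise, so
\[
(\gamma_x\sigma)^g=\gamma_x\sigma^g,\qquad w_{\sigma^g}=w_\sigma\circ g.
\]
Since $h(\sigma^g)=h(\sigma)$ and $G$ is a group, Cauchy--Schwarz gives
\[
\big|\E_1(he^{\im tO_N})\big|^2\le\E_\sigma\big|\E_ge^{\im tO_N(\sigma^g)}\big|^2
=\E_{\sigma,g}\,e^{\im t(O_N(\sigma^g)-O_N(\sigma))}.
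\]
We may replace $\sigma$ by $\gamma_x\sigma$, with $x$ uniform. The last expression
is thus at most
\[
\E_{\sigma,g}\big|\E_x\,e^{\im t(O_N(\gamma_x\sigma^g)-O_N(\gamma_x\sigma))}\big|.
\]
Raise this to the power $2^{p-1}$, use Jensen's inequality, and apply
\eqref{EqBox} to the $p-1$ columns of $x$. By Lemma~\ref{LemComm}, the result is at
most
\[
\E_{w,\epsilon,g}\,F_\epsilon(w\circ g)\overline{F_\epsilon(w)}
=\E_{w,\epsilon}\big|\E_gF_\epsilon(w\circ g)\big|^2.\qedhere
\]
\end{proof}

\subsection{A non-vanishing lemma}\label{SubsectQ}
The blocks of the pattern cut each word $\rho\in S_p$ into $d$ \emph{factors}.
Fix $k\in[d]$. Choose $\rho^*$ with $f(\rho^*)\neq0$ and $k$ of its factors
$u_1,\dots,u_k$, not necessarily from left to right, as follows.
\begin{itemize}
\item If $X\ne\emptyset$, the factor $u_1$ contains the letter $1$ and has length
at least $2$. This is possible by (F1).
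\item If $X=\emptyset$, the factor $u_b$ is the single letter $b$.
\end{itemize}
Let $R\subseteq[p]$ be the set of letters of $u_1,\dots,u_k$. The colors outside
$R$ are called \emph{background colors}. Let $\mathcal{R}$ be the set of words
$\rho\in S_p$ having all the $u_b$ among their factors. For
$\rho\in\mathcal{R}$, let $n_b(\rho)\in[d]$ be the number of the block occupied
by $u_b$.

For $y\in(0,1)^k$ with distinct coordinates, let $V_\rho(y)$ be the
$(d-k)$-dimensional volume of
\[
\{0<s_1<\dots<s_d<1:\ s_{n_b(\rho)}=y_b\text{ for all }b\}.
\]
When $k=d$, this means $1$ if the set is nonempty and $0$ otherwise. Put
$Q=\sum_{\rho\in\mathcal{R}}f(\rho)V_\rho$ and
\[
D(y_0,\dots,y_k)=\begin{cases}
Q(y_1,y_2,\dots,y_k)&\text{if }X\ne\emptyset;\\
Q(y_1,y_2,\dots,y_k)-Q(y_0,y_2,\dots,y_k)&\text{if }X=\emptyset.
\end{cases}
\]

\begin{lemma}\label{LemQ}
There are disjoint closed intervals $I_0,\dots,I_k\subset(0,1)$ of positive
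length such that $c\le|D|\le C$ on $I_0\times\dots\times I_k$. If $k=d$, they can
be chosen so that $|D|=\pi/t_0$ on this product.
\end{lemma}

\begin{proof}
Once the order of the coordinates is fixed, $D$ is a polynomial, and it is
constant if $k=d$. So it is enough to find one suitable point with distinct
coordinates.

Consider the region where the $y_b$ are ordered as the $n_b(\rho^*)$. Let
$g_0,\dots,g_k$ be the lengths of the gaps that they cut in $(0,1)$. On this
region, $V_\rho$ is either zero or $\prod_ig_i^{a_i}/a_i!$, where $a_i$ is the
number of remaining blocks that fall in the $i$-th gap. These monomials all have
degree $d-k$, so distinct ones are linearly independent on the simplex
$\sum g_i=1$. The exponents determine $n_1(\rho)$, and hence the place of the
letter $1$ in $\rho$. By (F1), the nonzero terms with a given monomial have the
same sign. The monomial of $\rho^*$ therefore survives, and $Q$ is not identically
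zero. If $k=d$, only $\rho^*$ contributes, so $|Q|=1$ on this region. This
settles the case $X\neq\emptyset$.

Let $X=\emptyset$, and suppose that $Q$ does not depend on $y_1$. If $k=1$, then
$Q$ is constant, with integral $\sum_\rho f(\rho)/p!=0$. If $k\ge2$, then $Q$ is
antisymmetric in $y_1,y_2$ by (F2). It then does not depend on $y_2$ either, so
$Q=-Q$. In both cases $Q$ vanishes identically, a contradiction. Hence $D$ takes
a nonzero value.

It remains to consider $X=\emptyset$ and $k=p$. Here $Q(y)=f(\rho)$, where $\rho$
lists the indices $b$ by increasing $y_b$. If $p=2$, then $Q=\pm1$, so a nonzero
value of $D$ is $\pm2$. Let $p\ge3$, and suppose that $|D|$ is never $1$. Then
the support of $f$ is stable under moving the letter $1$ to any other place. By
(F2), it is also stable under moving the letter $2$. We could thus bring these
letters to the places $\tau^{-1}(1)$ and $\tau^{-1}(p)$, contradicting (F3).
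\end{proof}

We make these choices once for each $k\in[d]$, and fix $\eta>0$ such that all the
intervals lie in $(0,1-\eta)$.

\subsection{End of the proof}
Put $T=|t|N^{d-1/2}$. By increasing $C$ in Theorem~\ref{ThMain}, we may assume
that $T$ is larger than any given constant. Then $N$ is large too, and
$T\le N^d$.

\medskip
\emph{Step 1: choose the parameters.}
Let $m=\lfloor T^\alpha\rfloor$ and $\delta=m^{-2}$. Then
\begin{equation}\label{EqParam}
\delta^{-3p}=m^{6p}\le\min(T,N^{1/6}),\qquad\text{so that}\qquad
\delta^p\ge N^{-1/18}.
\end{equation}
Let $\nu$ be the largest of the numbers $1,N^{1/3},N^{2/3},\dots,N^{d-1}$ such
that $|t|\nu\le1$. If $|t|>1$, take $\nu=1$. Write $\nu=\beta N^{d-k}$, where
either $k=d$ and $\beta=1$, or $1\le k<d$ and
$\beta\in\{1,N^{-1/3},N^{-2/3}\}$. We use the objects of Section~\ref{SubsectQ}
for this $k$, and set
\[
U=\beta\,\delta^{p-|R|}N^{d-k}.
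\]
Either $\nu=N^{d-1}$ or $|t|\nu\ge N^{-1/3}$. In both cases
$|t|\nu\sqrt N\ge\min(T,N^{1/6})$. Since $U\ge\delta^p\nu$, we obtain from
\eqref{EqParam}
\begin{equation}\label{EqScale}
\delta^pN(tU)^2\ge1.
\end{equation}
Note also that $|t|U\le\delta$ if $k<d$.

\medskip
\emph{Step 2: construct the word and the group.}
Let $v$ be a word with i.i.d.\ letters, in which each non-blank letter has
probability $\delta$. We obtain $w$ from $v$ by two independent thinnings, in
which the letters that are not kept become blank.
\begin{itemize}
\item \emph{First thinning.} If $k<d$, fix a background color $r_0$, and keep each
letter of color $r_0$ independently with probability $\beta$.
\item \emph{Second thinning.} Keep each letter with color in $R\setminus\{1\}$
according to an independent fair coin.
\end{itemize}
All other letters are kept. The letters of $w$ are i.i.d., and are non-blank with
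probability at most $p/m\le\eta/2$.

For $b\in[k]$, choose inside $NI_b$ a family of $\lfloor c_0N\rfloor$ disjoint
intervals of $|u_b|+2$ integers, called \emph{slots}. Here $c_0>0$ is a small
constant. Choose the same number of slots of length $3$ inside $NI_0$. Let $u_b^j$
be the word $u_b$ with each letter $r$ replaced by $(j,r)$.

Let $e_l$ be the position of the letter $(j,1)$ when the $l$-th slot of $NI_1$
reads $0u_1^j0$. Let $e'_l$ be the middle of the $l$-th slot of $NI_0$. We take
for $G$ the group generated by the disjoint transpositions $(e_l\ e'_l)$. The
hypotheses of Lemma~\ref{LemWords} are satisfied.

Call $l$ \emph{$j$-active} if, in $v$ or in $v\circ(e_l\ e'_l)$, the $l$-th slots
of $NI_1$ and $NI_0$ read $0u_1^j0$ and $000$ respectively. An index is $j$-active
for at most one $j$. Let $G(v)$ be the subgroup generated by the transpositions
with an active index. For $g\in G$, we have $G(v\circ g)=G(v)$, and
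$(v\circ g,w\circ g)$ has the law of $(v,w)$. By Jensen's inequality,
\[
\E\big|\E_{g\in G}F_\epsilon(w\circ g)\big|^2\le
\E\big|\E_{g\in G(v)}F_\epsilon(w\circ g)\big|^2.
\]
A $j$-active transposition exchanges a letter $(j,1)$ of $w$ with a blank, so it
modifies only $E_{j,1}$. As $\Lambda$ is additive in its first argument, the
average over $G(v)$ factorizes. Lemma~\ref{LemWords} yields
\begin{equation}\label{EqCos}
\big|\E_1(he^{\im tO_N})\big|^{2^p}\le2\,\E\prod_{j=1}^m\Pi_j,\qquad
\Pi_j=\prod_{l\ j\text{-active}}\cos^2(t\epsilon_j\xi_{j,l}/2),
\end{equation}
where, writing $E_{j,r}$ for $E_{j,r}(w)$,
\begin{equation}\label{EqXi}
\xi_{j,l}=\Lambda(\{e_l\},E_{j,2},\dots,E_{j,p})
-\Lambda(\{e'_l\},E_{j,2},\dots,E_{j,p}).
\end{equation}

\medskip
\emph{Step 3: control the background.}
Consider integer vectors $\zz=(z_1,\dots,z_k)$ with $z_1\in NI_0\cup NI_1$ and
$z_b\in NI_b$ for $b\ge2$. Let $Y_j(\zz)$ be the sum of $f(\rho)$ over the pairs
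$(\rho,\ii)$ such that:
\begin{itemize}
\item $\rho\in\mathcal{R}$, the list $\ii$ is admissible, and its block number
$n_b(\rho)$ starts at $z_b$ for each $b$;
\item $i_a\in E_{j,\rho(a)}$ whenever $\rho(a)$ is a background color.
\end{itemize}
We claim that, outside an event of probability at most $C\exp(-cN^{1/9})$, the
following hold for all $j$ and $\zz$.
\begin{itemize}
\item[(a)] There are at least $c\delta^pN$ indices which are $j$-active. For each
$b\ge2$, some slot of $NI_b$ reads $0u_b^j0$ in $v$.
\item[(b)] $|Y_j(\zz)-UQ(\zz/N)|\le CUN^{-1/18}$. If $k=d$, then
$Y_j(\zz)=Q(\zz/N)$.
\end{itemize}
There are polynomially many pairs $(j,\zz)$, so we may fix one. In (a), different
slots are independent, and each required configuration has probability at least
$\delta^p/2$. Bernstein's inequality and \eqref{EqParam} give the claim.

For $k=d$, (b) follows from the definitions. Let $k<d$. For a given $\rho$, the
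first condition above is satisfied by $N^{d-k}V_\rho(\zz/N)+\OO(N^{d-k-1})$ lists.
Each of them satisfies the second one with probability $\beta\delta^{p-|R|}$.
Thus
\[
\E Y_j(\zz)=U\big(Q(\zz/N)+\OO(1/N)\big).
\]
Let $\widetilde Y$ be the same sum, computed in $v$ instead of $w$. Changing one
letter of $v$ changes $\widetilde Y$ by $\OO(N^{d-k-1})$. By McDiarmid's
inequality, $|\widetilde Y-\E\widetilde Y|\le N^{d-k-1/9}$, except with
probability $2\exp(-cN^{7/9})$.

Given $v$, the variable $Y_j(\zz)$ is a linear combination of at most $N$
independent Bernoulli variables of parameter $\beta$, because each list uses the
color $r_0$ exactly once. The coefficients are $\OO(N^{d-k-1})$ and the mean is
$\beta\widetilde Y$. By Bernstein's inequality,
$|Y_j(\zz)-\beta\widetilde Y|\le\beta N^{d-k-1/9}$, except with probability
$2\exp(-c\beta N^{7/9})\le2\exp(-cN^{1/9})$. Since
$\beta N^{d-k-1/9}\le UN^{-1/18}$, the claim is proved.

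Properties (a) and (b) depend only on $v$ and on the first thinning. From now on
we condition on these, and assume that (a) and (b) hold. The $\Pi_j$ are then
independent, since $\Pi_j$ depends only on $\epsilon_j$ and on the coins of the
letters $(j,r)$.

\medskip
\emph{Step 4: estimate a mixed difference.}
Fix $j$ and a $j$-active index $l$. For each $b\ge2$, select a slot as in (a).
For $r\in R\setminus\{1\}$, let $q_r$ be the position of the letter $(j,r)$ in
these slots or in the $l$-th slot of $NI_1$. Let $\Delta$ be the right-hand side
of \eqref{EqXi} with $E_{j,r}$ replaced by $\{q_r\}$ for all
$r\in R\setminus\{1\}$. We show that
\begin{equation}\label{EqDelta}
|\sin(t\Delta/2)|\ge c|t|U.
\end{equation}

A list counted in either term of $\Delta$ contains $|R|$ prescribed positions,
namely the $q_r$ and one of $e_l,e'_l$. Its other positions carry background
colors. Split the set of prescribed positions into maximal intervals, called
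\emph{runs}. By the form of the slots, no position adjacent to a run carries a
background color. Each block of the list is therefore contained in a run or
disjoint from all runs. The number of lists with more than $k$ blocks inside the
runs is $\OO(N^{d-k-1})=\OO(UN^{-1/18})$, and is zero if $k=d$.

In the term with $e_l$ there are $k$ runs. In the remaining lists each run is a
block, so these lists contribute $Y_j(\zz)$, where $z_b$ is the start of the run
in $NI_b$. If $X=\emptyset$, the term with $e'_l$ is treated in the same way, with
$z_1$ replaced by $e'_l$. If $X\neq\emptyset$, that term has at least $k+1$ runs,
because $|u_1|\ge2$, so no list remains. By (b), in all cases,
\[
\Delta=U\big(D(e'_l/N,\zz/N)+\OO(N^{-1/18})\big),
\]
with no error term if $k=d$.

We now use Lemma~\ref{LemQ}. If $k<d$, then $|\Delta|\ge cU$ and
$|t\Delta|\le C\delta\le\pi$. If $k=d$, then $U=1$ and $|\Delta|=\pi/t_0$, so again
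$|t\Delta|\le\pi$. Inequality \eqref{EqDelta} follows from
$|\sin(u/2)|\ge|u|/\pi$ for $|u|\le\pi$.

\medskip
\emph{Step 5: conclude.}
Freeze all coins except those at the positions $q_r$. By additivity of $\Lambda$,
the alternating sum of $\xi_{j,l}$ over the $2^{|R|-1}$ outcomes of these coins is
$\pm\Delta$. The function $|\sin|$ is even and subadditive, so at least one
outcome satisfies $|\sin(t\xi_{j,l}/2)|\ge2^{-p}|\sin(t\Delta/2)|$. By
\eqref{EqDelta}, there is thus a constant $c_1>0$ such that each $j$-active $l$
satisfies
\[
|\sin(t\xi_{j,l}/2)|\ge c_1|t|U
\]
with probability at least $2^{-p}$.

The proportion of $j$-active indices satisfying this inequality has mean at least
$2^{-p}$. It is therefore at least $2^{-p-1}$ with probability at least
$2^{-p-1}$. Independently, $\epsilon_j\neq0$ with probability $2^{1-p}$. When both
events occur, (a), \eqref{EqScale} and $\cos^2u\le\exp(-\sin^2u)$ give
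\[
\Pi_j\le\exp\big(-c\delta^pN(tU)^2\big)\le e^{-c}.
\]
Hence the conditional expectation of each $\Pi_j$ is at most $1-c$. By conditional
independence, the right-hand side of \eqref{EqCos} is at most
\[
2(1-c)^m+C\exp(-cN^{1/9})\le Ce^{-cm}.
\]
As $m=\lfloor T^\alpha\rfloor$, Theorem~\ref{ThMain} is proved.\qed

\section{Bounds for cumulants}\label{SectCum}
Near $t=0$, we need cumulants whose order is a small power of $N$. For
inversions, we also need negative values of the Ewens parameter.

\subsection{Elementary events}
Let $B_{i,s}$ be the indicator of $\sigma(i)=s$. We use two results of F\'eray,
both stated for a fixed $\theta>0$.

First, consider a product of variables $B_{i,s}$ involving $a$ distinct pairs
$(i,s)$. It vanishes unless these pairs form a partial permutation. If they form
one with $\gamma$ cycles, then \cite[Lemma 2.1]{Fer} states that its expectation
is
\begin{equation}\label{EqMoment}
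\frac{\theta^\gamma}{(N+\theta-1)\cdots(N+\theta-a)}.
\end{equation}

Second, let $P_1,\dots,P_\ell$ be nonempty products of such variables, with $r$
factors in total. Let $M_1$ be the number of distinct pairs $(i,s)$ involved. Link
two products if some integer appears in both, as a position or as a value, and
let $M_2$ be the number of connected components of the resulting graph on
$[\ell]$. Then \cite[Theorem 1.4]{Fer} bounds the joint cumulant:
\begin{equation}\label{EqFeray}
|\kappa(P_1,\dots,P_\ell)|\le C_{r,\theta}\,N^{-M},\qquad M=M_1+M_2-1,
\end{equation}
with an unspecified constant $C_{r,\theta}$.

For a real parameter $\vartheta\notin\{0,-1,\dots\}$, formula \eqref{EqEwens}
defines a signed measure of total mass $1$. Formula \eqref{EqMoment} remains
valid, being an identity between rational functions. It shows that, on
polynomials of degree at most $r$ in the $B_{i,s}$, the functional $\E_\vartheta$
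extends continuously to all real $\vartheta>r-N$. Cumulants are defined by the
usual sum over set partitions $\mathcal{P}$ of $[\ell]$:
\begin{equation}\label{EqCum}
\kappa^\vartheta(P_1,\dots,P_\ell)=\sum_{\mathcal{P}}(-1)^{|\mathcal{P}|-1}
(|\mathcal{P}|-1)!\prod_{A\in\mathcal{P}}\E_\vartheta\Big(\prod_{a\in A}P_a\Big).
\end{equation}

\begin{lemma}\label{LemSchwarz}
For every real $\vartheta$ with $N+\vartheta-1\ge2r$,
\[
|\kappa^\vartheta(P_1,\dots,P_\ell)|\le(1+|\vartheta|)^r\,\ell^\ell
\Big(\frac{2r}{N+\vartheta-1}\Big)^{M}.
\]
\end{lemma}

\begin{proof}
With $z=1/(N+\vartheta-1)$, the moment \eqref{EqMoment} equals
$\vartheta^\gamma\prod_{j=0}^{a-1}z/(1-jz)$. So the cumulant can be written
$\Phi(\vartheta,z)$, where $\Phi$ depends only on the equalities between the
indices in $P_1,\dots,P_\ell$. The function $\Phi$ is a polynomial of degree at
most $r$ in $\vartheta$, and is holomorphic in $z$ on the disc $|z|\le1/(2r)$. On
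this disc $|z/(1-jz)|\le1$ for $j<r$, so \eqref{EqCum} gives
$|\Phi|\le(1+|\vartheta|)^r\ell^\ell$.

Letting $N\to\infty$ in \eqref{EqFeray} shows that $\Phi(\vartheta,\cdot)$
vanishes to order at least $M$ at $0$ for every $\vartheta>0$. Its Taylor
coefficients are polynomials in $\vartheta$, so this holds for every $\vartheta$.
The Schwarz lemma gives the result.
\end{proof}

\subsection{Pattern counts}
The next proposition follows the counting argument of \cite[Section 6.3]{Fer},
keeping track of the order of the cumulant.

\begin{proposition}\label{PropCum}
Fix $\vartheta\in\mathbb{R}$. There is a constant $C$ such that, for all
$\ell\ge1$ and $N\ge C\ell$,
\begin{equation}\label{EqCumBound}
|\kappa^\vartheta_\ell(O_N)|\le(2\ell)^{C\ell}N^{(d-1)\ell+1}.
\end{equation}
Moreover, there are polynomials $q_{\ell,N}$ of degree at most $p\ell$, not
depending on $\vartheta$, such that for fixed $\ell$ and $\vartheta$,
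\begin{equation}\label{EqCumPoly}
\kappa^\vartheta_\ell(O_N)=N^{(d-1)\ell+1}\big(q_{\ell,N}(\vartheta)+\OO(1/N)\big).
\end{equation}
\end{proposition}

\begin{proof}
The count $O_N$ is the sum of the products $B_{i_1,s_1}\cdots B_{i_p,s_p}$, over
admissible lists $\ii$ and values $s_1,\dots,s_p$ ordered as $\tau$. Expand
$\kappa_\ell^\vartheta(O_N)$ by multilinearity. Group the $\ell$-tuples of products
by \emph{type}, that is, by the equalities between their $2p\ell$ indices. There
are at most $(2p\ell)^{2p\ell}$ types, and the type determines $M_1$, $M_2$ and
$\Phi$.

Fix a type. Order the products so that all but $M_2$ of them share an integer with
an earlier one, and choose them one at a time. A product containing $a$ new pairs
can be chosen in at most $N^{d+a}$ ways: we choose the starts of its $d$ blocks
and the values of its new pairs. If it shares an integer with an earlier product,
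we save a factor $N$. Indeed, if $a<p$, one of its positions is already known, and
if $a=p$, one of its positions or one of its new values is already known. The
type thus contains at most
\[
N^{d\ell+M_1-(\ell-M_2)}=N^{(d-1)\ell+1+M}
\]
tuples. Since $M\le2p\ell$, Lemma~\ref{LemSchwarz} gives \eqref{EqCumBound}.

For \eqref{EqCumPoly}, write the cumulant of each tuple as
$N^{-M}\big([z^M]\Phi(\vartheta,z)+\OO(1/N)\big)$, and sum.
\end{proof}

\subsection{Mean and variance}

\begin{lemma}\label{LemCoupling}
Two random permutations $\sigma,\sigma'$ of $[N]$ with conjugation-invariant laws
can be coupled so that
\[
|O_N(\sigma)-O_N(\sigma')|\le pN^{d-1}\big(\#(\sigma)+\#(\sigma')\big).
\]
\end{lemma}

\begin{proof}
Sample the two cycle types. A type with $K$ cycles has a representative which
sends $i$ to $i+1$ for all but $K$ values of $i$. Conjugate the two
representatives by the same uniform permutation. The results have the required
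laws and differ in at most $\#(\sigma)+\#(\sigma')$ positions. Each position
belongs to at most $pN^{d-1}$ admissible lists.
\end{proof}

Under $\PP_\theta$, the number of cycles is distributed as a sum of independent
Bernoulli variables with parameters $\theta/(\theta+j)$, $0\le j<N$. Its $L^2$
norm is therefore $\OO(\log N)$. By Lemma~\ref{LemCoupling}, the mean and the
standard deviation of $O_N$ under $\PP_\theta$ are within $\OO(N^{d-1}\log N)$ of
those under $\PP_1$. Using \eqref{EqCumBound}, we get, for each $\vartheta>0$,
\begin{equation}\label{EqMeanVar}
\kappa_1^\vartheta(O_N)-\kappa_1^1(O_N)=\OO(N^{d-1}\log N),\qquad
\kappa_2^\vartheta(O_N)-\kappa_2^1(O_N)=\OO(N^{2d-3/2}\log N).
\end{equation}
By \eqref{EqCumPoly}, these are bounds on the values of the polynomials
$q_{\ell,N}(\vartheta)-q_{\ell,N}(1)$ for $\ell=1,2$. Lagrange interpolation at
$\vartheta=1,\dots,2p+1$ extends \eqref{EqMeanVar} to every fixed real
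$\vartheta$.

Finally, Hofer \cite{Hof} proved that $\kappa_2^1(O_N)\sim VN^{2d-1}$ with $V>0$
for every dashed pattern of size at least $2$. By \eqref{EqMeanVar},
$\varsigma_N^2\sim VN^{2d-1}$ for every $\theta>0$.

\section{Convergence results}\label{SectConv}
Fix $\theta>0$. Let $L=2\lceil N^\zeta\rceil$, where $\zeta>0$ is a small constant
chosen in Section~\ref{SubsectSmall}, and put $s_0=\sqrt L/e$. A quantity is
called \emph{negligible} if it is $\OO(N^{-A})$ for every $A$, uniformly in the
range considered.

\subsection{Large frequencies}

\begin{lemma}\label{LemLarge}
For $s_0\le|s|\le t_0\varsigma_N$, the quantities $\E_\theta(e^{\im sZ_N})$ and
$\E_\theta(\sgn\cdot e^{\im sZ_N})$ are negligible.
\end{lemma}

\begin{proof}
Let $t=s/\varsigma_N$, and let $H$ be the conditional expectation of
$e^{\im tO_N}$ given the cycle type. It is the same under $\PP_\theta$ and
$\PP_1$. Theorem~\ref{ThMain} with $h=\overline H$ gives
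$\E_1|H|^2\le C\exp(-c|s|^\alpha)$. The density $\varrho$ of $\PP_\theta$ with
respect to $\PP_1$ satisfies
\[
\E_1(\varrho^2)=\prod_{j=0}^{N-1}\frac{(1+j)(\theta^2+j)}{(\theta+j)^2}
=\OO\big(N^{(\theta-1)^2}\big).
\]
Both quantities are bounded in modulus by $\E_1(\varrho|H|)$, and we conclude by
Cauchy--Schwarz.
\end{proof}

\subsection{Small frequencies}\label{SubsectSmall}
For $\vartheta=\pm\theta$, set
\[
K_\vartheta(z)=\sum_{\ell=1}^L\kappa_\ell^\vartheta(Z_N)\frac{z^\ell}{\ell!}.
\]
In both cases, $Z_N$ is normalized with the mean and variance under $\PP_\theta$.
By Proposition~\ref{PropCum}, the term of index $\ell\ge3$ is bounded by
$(2\ell)^{C\ell}N^{1-\ell/2}|z|^\ell$. For $|z|\le\sqrt L$, the ratio of two
consecutive bounds is at most $(2eL)^C\sqrt{L/N}$. We fix $\zeta<1/4$ so small
that this tends to $0$. Then, for each fixed $J\ge1$,
\begin{equation}\label{EqTail}
\sum_{\ell=J+2}^L|\kappa_\ell^\vartheta(Z_N)|\frac{|z|^\ell}{\ell!}
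=\OO\big(|z|^{J+2}N^{-J/2}\big)\qquad(|z|\le\sqrt L).
\end{equation}
Together with \eqref{EqMeanVar}, this gives, uniformly on the same disc,
\begin{equation}\label{EqK}
K_\vartheta(z)=\frac{z^2}2+\OO\Big(\frac{(1+|z|)^3\log N}{\sqrt N}\Big)
=\frac{z^2}2+o(1).
\end{equation}

\begin{lemma}\label{LemSmall}
For $|s|\le s_0$,
\[
\E_\theta(e^{\im sZ_N})=e^{K_\theta(\im s)}+\OO(e^{-L/2}),\qquad
\E_\theta(\sgn\cdot e^{\im sZ_N})=\chi_Ne^{K_{-\theta}(\im s)}+\OO(e^{-L/2}).
\]
\end{lemma}

\begin{proof}
Write $e^{K_\vartheta(z)}=\sum_jb_j^\vartheta z^j$. By the relation between
moments and cumulants, $b_j^\vartheta=\E_\vartheta(Z_N^j)/j!$ for $j\le L$. By
\eqref{EqK} and Cauchy's estimate on the circle of radius $\sqrt L$, we have, for
$N$ large,
\[
|b_j^\vartheta|\,s_0^j\le e^{L/2+1-j}\qquad(j\ge0).
\]
Hence $e^{K_\vartheta(\im s)}=\sum_{j<L}b_j^\vartheta(\im s)^j+\OO(e^{-L/2})$.
Since $L$ is even, we also have
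\[
\E_\theta\Big|e^{\im sZ_N}-\sum_{j<L}\frac{(\im sZ_N)^j}{j!}\Big|
\le\frac{s^L\,\E_\theta(Z_N^L)}{L!}=b_L^\theta s^L\le e^{1-L/2}.
\]
The first formula follows. The second one follows from the same two estimates and
the identity $\E_\theta(\sgn\cdot Z_N^j)=\chi_N\E_{-\theta}(Z_N^j)$ for $j<L$, in
which $|\chi_N|\le1$. This identity comes from \eqref{EqEwens} and
$\sgn(\sigma)=(-1)^{N-\#(\sigma)}$ when $\theta$ is not an integer, and extends to
integers by continuity.
\end{proof}

Since $\int e^{\im sx}H_a(x)\varphi(x)\,dx=(\im s)^ae^{-s^2/2}$, the Fourier
transform of $\Psi_J$ is
\[
\widehat\Psi_J(s)=e^{-s^2/2}\sum_{\sum(\ell-2)a_\ell<J}\ \prod_{\ell\ge3}
\frac1{a_\ell!}\Big(\frac{\lambda_\ell(\im s)^\ell}{\ell!}\Big)^{a_\ell}.
\]

\begin{proposition}\label{PropLone}
For every pattern, exceptional or not, and every $J\ge1$, uniformly in
$x\in\mathbb{R}$,
\[
\frac1{2\pi}\int_{-t_0\varsigma_N}^{t_0\varsigma_N}e^{-\im sx}\,
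\E_\theta(e^{\im sZ_N})\,ds=\Psi_J(x)+\OO(N^{-J/2}).
\]
\end{proposition}

\begin{proof}
Let $|s|\le s_0$. Then $e^{K_\theta(\im s)}=e^{-s^2/2}e^W$, where
\[
W=\sum_{\ell=3}^L\lambda_\ell(\im s)^\ell/\ell!=\OO(|s|^3/\sqrt N)=o(1).
\]
We make three truncations in $e^W$. We remove from $W$ the terms with
$\ell\ge J+2$, using \eqref{EqTail}. We replace the exponential by its Taylor
polynomial of degree $J-1$. We then discard the monomials
$\prod\lambda_\ell^{a_\ell}$ with $\sum(\ell-2)a_\ell\ge J$. Each truncation costs
$\OO(N^{-J/2}(1+|s|)^C)$. Therefore
\[
e^{K_\theta(\im s)}=\widehat\Psi_J(s)+\OO\big(N^{-J/2}(1+|s|)^Ce^{-s^2/2}\big).
\]
By Lemma~\ref{LemSmall}, the integral of
$|\E_\theta(e^{\im sZ_N})-\widehat\Psi_J(s)|$ over $|s|\le s_0$ is
$\OO(N^{-J/2})$. The range $s_0\le|s|\le t_0\varsigma_N$ is negligible by
Lemma~\ref{LemLarge}, and so is the integral of $|\widehat\Psi_J|$ over
$|s|\ge s_0$. Fourier inversion for $\Psi_J$ ends the proof.
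\end{proof}

\subsection{Dashed patterns}

\begin{proof}[Proof of Theorem~\ref{ThLocal}]
Since $O_N$ is integer-valued, for any law on $S_N$ one has
\begin{equation}\label{EqInversion}
\varsigma_N\PP(O_N=n)=\frac1{2\pi}\int_{-\pi\varsigma_N}^{\pi\varsigma_N}
e^{-\im sx_n}\,\E(e^{\im sZ_N})\,ds.
\end{equation}
Here $t_0=\pi$, so Proposition~\ref{PropLone} applies directly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorTV}]
By Theorem~\ref{ThLocal} with $J=2$, the term of index $n$ is at most
\[
C\varsigma_N^{-1}\big(N^{-1/2}(1+|x_n|^3)\varphi(x_n)+N^{-1}\big).
\]
The points $x_n$ have spacing $1/\varsigma_N$, so the sum over $|x_n|\le N^{1/4}$
is $\OO(N^{-1/2})$. The remaining integers have total probability at most
$N^{-1/2}$ by Chebyshev's inequality, and their total Gaussian weight is
negligible.
\end{proof}

\subsection{Inversions}

\begin{proof}[Proof of Theorem~\ref{ThInv}]
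We have $e^{\im(t+\pi)O_N}=\sgn\cdot e^{\im tO_N}$. Folding the circle of
frequencies onto $[-\pi/2,\pi/2]$ turns \eqref{EqInversion} into
\begin{equation}\label{EqFold}
\varsigma_N\PP(O_N=n)=\frac1{2\pi}\int_{-t_0\varsigma_N}^{t_0\varsigma_N}
e^{-\im sx_n}\,\E\big((1+(-1)^n\sgn)\,e^{\im sZ_N}\big)\,ds.
\end{equation}
Under $\PP_\theta$, the term without the sign is $\varphi(x_n)+\OO(N^{-1/2})$, by
Proposition~\ref{PropLone}. By Lemmas~\ref{LemLarge} and~\ref{LemSmall} and by
\eqref{EqK}, the other term is
\[
(-1)^n\chi_N\big(\varphi(x_n)+\OO(N^{-1/2}\log N)\big),
\]
up to a negligible error. Since $\chi_N=\OO(N^{-2\theta})$, the theorem follows.
\end{proof}

\subsection{Conjugacy classes}

\begin{proof}[Proof of Theorem~\ref{ThClass}]
Let $\E$ be the expectation in the class. If the class has $m_j$ cycles of length
$j$, its probability under $\PP_1$ is
\[
\prod_j\frac1{j^{m_j}m_j!}\ \ge\prod_{j:\,m_j>0}(jm_j)^{-m_j}\ \ge N^{-K}.
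\]
Apply Theorem~\ref{ThMain} with $h$ the indicator of the class. For
$|s|\le t_0\varsigma_N$, we get
\[
|\E(e^{\im sZ_N})|\le CN^K\exp(-c|s|^\alpha).
\]
This is negligible for $|s|\ge N^{\varepsilon/3}$, and so is
$\E_1(e^{\im sZ_N})$. For smaller $s$, Lemma~\ref{LemCoupling} gives
\[
\big|\E(e^{\im sZ_N})-\E_1(e^{\im sZ_N})\big|\le C|s|(K+\log N)N^{-1/2}.
\]
The two characteristic functions are thus at distance $\OO(N^{-1/2+\varepsilon})$
in $L^1([-t_0\varsigma_N,t_0\varsigma_N])$. We conclude by
Proposition~\ref{PropLone} with $\theta=J=1$, using \eqref{EqInversion} for a
non-exceptional pattern. For inversions we use \eqref{EqFold} instead, in which
$\sgn$ is now the constant $(-1)^{N-K}$.
\end{proof}

\end{document}
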